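# Diffraction-Limited Radiation Reaction of Electron Bunches in Flying Focus Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flying focus pulse (FFP) can produce strong radiation reaction at low laser power, but the known energy-loss law describes an electron placed exactly on its axis. Here we determine what can be achieved for a bunch of finite emittance, using the cycle-averaged Landau-Lifshitz equation. A Gaussian FFP expels the bunch, and the deceleration saturates whatever the pulse energy. A vortex FFP confines the bunch, but the deceleration grows at most as the 2/3 power of the energy. A cross-polarized combination of the two restores linear growth for every trapped electron, at a power set only by the emittance and the wavelength. We then find the optimum at large pulse energy. For a fixed transverse profile it is 3/8 of the diffraction limit. A modulated profile attains the full diffraction limit for the entire bunch, at any power and any emittance.

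---

Radiation reaction (RR) is the recoil of a charge from its own emission. Its standard classical description is the Landau-Lifshitz (LL) equation [1], which is exactly solvable in a plane wave [2]. Laser experiments have progressed from first evidence of RR [3] to a high-significance observation [4], in fields so strong that quantum effects are substantial. A clean test of the classical equation calls instead for a moderate field that acts on a whole electron bunch for a long time.

The flying focus [5] makes long interactions possible by moving the focus together with the electrons. Formanek, Ramsey, Palastro, and Di Piazza [6] showed that an electron on the axis of a Gaussian flying focus pulse (FFP) acquires a deceleration factor proportional to the pulse energy and independent of the power. The scheme has since been extended to the quantum regime [7], flying-focus Thomson scattering has been demonstrated [8], and photon yields have been computed for freely drifting bunches [9]. However, the axis is a maximum of the ponderomotive potential. Reference [6] noted the resulting expulsion and suggested a higher electron energy or collimation as remedies. FFPs with orbital angular momentum $\ell=1$ do confine and cool a bunch [10,11], but they collect it where the intensity vanishes.

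In this Letter we extend the linear law of Ref. [6] from one trajectory to a bunch of finite emittance, and we find its best possible coefficient. We first prove that neither existing pulse obeys such a law, then construct pulses that do. The ingredients have precedents. Two-polarization mode superpositions were suggested against expulsion in flying-focus vacuum acceleration [12], and the one used below is a full Poincaré beam [13]. Laser cooling of electrons, including estimates of the ponderomotive force, was studied by Telnov [14]. Our modulated pulse uses the alternating-gradient principle [15]. What is new here are the bounds on the deceleration and the proof that the limits can be reached. Derivations are given in the Supplemental Material (SM).

We use units $\hbar=c=\epsilon_0=1$ and coordinates $\phi=t-z$, $\eta=t+z$, $\mathbf r=(x,y)$. The laser has frequency $\omega_0=2\pi/\lambda_0$, and its focal plane $\eta=0$ travels with the electrons [16]. Let $w(\mathbf r,t)$ be the cycle average of $e^2A_\perp^2/m^2$ in that plane. The power and the pulse energy are

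$$
P=\frac{P_e\omega_0^2}{4\pi}\int w\,d^2r,\qquad E_{\rm tot}=2\int P\,dt, \tag{1}
$$

where $P_e=m/r_e=8.71$ GW and $r_e$ is the classical electron radius. For an ultrarelativistic electron with slow transverse momentum $m\mathbf p$, the cycle-averaged LL equation is

$$
\frac{d\mathbf r}{d\tau}=\mathbf p,\qquad
\frac{d\mathbf p}{d\tau}=-\frac12\nabla w-\Gamma\mathbf p,\qquad
\frac{d\gamma}{d\tau}=-\Gamma\gamma. \tag{2}
$$

Here $dt=\gamma\,d\tau$, $\Gamma=\mu\gamma^2w$, and $\mu=\frac83r_e\omega_0^2$. All the bounds below follow from Eq. (2) without further approximation.

The deceleration factor is $\kappa=\gamma_0/\gamma-1=\mu\gamma_0\int w\,dt$. On the axis of a Gaussian FFP, $w=\frac12\xi_0^2e^{-2r^2/\sigma_0^2}$, it takes the value found in Ref. [6],

$$
\kappa_{\rm FFP}=\frac{32}{3}\frac{E_{\rm tot}\mathcal E_0}{m^2}\left(\frac{r_e}{\sigma_0}\right)^2,\qquad \mathcal E_0=m\gamma_0. \tag{3}
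$$

If the optics transmit only transverse wave numbers below $K\ll\omega_0$, the intensity never exceeds the peak of the Airy pattern. Every electron in every such pulse therefore obeys the diffraction limit

$$
\kappa\le\kappa_A=\frac43\frac{E_{\rm tot}\mathcal E_0}{m^2}(Kr_e)^2. \tag{4}
$$

For comparison, a Gaussian that loses 1% of its power at the aperture gives $0.71\kappa_A$ on its axis.

Consider now an electron entering a Gaussian FFP with $L_0=|\mathbf r\times\mathbf p|>0$. For any spot size, any duration, and any envelope of peak power $P$,

$$
\kappa+\frac{\kappa^2}{2}\le\sqrt{\frac{P}{P_c}}\left[1+\operatorname{arsinh}\frac{(1+\kappa)\,\xi_0\sigma_0}{2L_0}\right], \tag{5}
$$

where $\xi_0\sigma_0=(4/\omega_0)\sqrt{P/P_e}$ and

$$
P_c=P_e\left(\frac{3}{16r_e\omega_0\gamma_0^2}\right)^2\approx0.98\ {\rm TW}\left(\frac{10^3}{\gamma_0}\right)^4\lambda_0^2[\mu{\rm m}]. \tag{6}
$$

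The pulse energy does not appear in Eq. (5), so the deceleration saturates. In a round Gaussian bunch of normalized rms emittance $\varepsilon$, half of the electrons have $L_0>\varepsilon\ln2$. The power needed to bring most of the bunch to a large $\kappa$ thus grows at least as $\kappa^4/\ln^2\kappa$. Collimation helps only logarithmically.

The $\ell=1$ vortex fails for the opposite reason. RR cools the confined electrons toward the dark axis, where they stop radiating. At fixed power and spot size they satisfy $\kappa=O(E_{\rm tot}^{2/3})$.

Both problems disappear if the axis is a *nonzero* minimum of the intensity. We divide the power of the Gaussian FFP in the ratio $1:b$ between an $x$-polarized Gaussian mode and a $y$-polarized $\ell=1$ mode with the same $\sigma_0$. This gives

$$
w=w_0(1+bs)e^{-s},\qquad s=\frac{2r^2}{\sigma_0^2},\qquad w_0=\frac{\xi_0^2}{2(1+b)}. \tag{7}
$$

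For $b>1$ the profile is a bright channel, with a rim of height $f_bw_0$ at $s=1-1/b$, where $f_b=be^{1/b-1}$. By Eq. (2), the quantity $W=p^2+w$ obeys $dW/d\tau=-2\Gamma p^2\le0$. An electron that starts inside the rim with $W<f_bw_0$ therefore stays inside, where $w_0\le w<f_bw_0$. Hence, for every pulse duration,

$$
\frac{\kappa_{\rm FFP}}{1+b}\le\kappa<\frac{f_b\,\kappa_{\rm FFP}}{1+b}. \tag{8}
$$

Cooling drives $\kappa$ toward the lower value, which it exceeds by only $O(\ln\kappa)$. The trapped fraction of a matched Gaussian bunch is at least

$$
1-(1+X)e^{-X},\qquad X=\frac{f_b-1}{4\sqrt{b^2-1}}\,\frac{\xi_0\sigma_0}{\varepsilon}. \tag{9}
$$

With $b=3$, a power $P=143\ {\rm TW}\,(\varepsilon/\lambda_0)^2$ traps 90% of the bunch, independently of $\kappa$ and $\gamma_0$.

Equation (8) spends part of the pulse energy on confinement. For a time-independent profile this cost is unavoidable, and it can be determined exactly. *For any fixed profile within the aperture, with any polarization and no symmetry assumed, almost every initial condition gives*

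$$
\limsup_{E_{\rm tot}\to\infty}\frac{\kappa}{\kappa_A}\le\frac38. \tag{10}
$$

The constant is sharp. The SM gives bright channels in which every trapped electron has $\kappa\ge3\kappa_A/[4(1+b)]$, for any $b>1$.

A time-dependent profile removes the cost. A wide bright channel first captures and cools the bunch. The pulse then alternates between long Airy sections, which decelerate at the maximal rate, and short vortex sections, which refocus. As the bunch cools further, the Airy sections are lengthened. This leads to our main asymptotic result. *For any power $P>0$, aperture $K$, and emittance $\varepsilon_*$, there are a radius $R$ and a FFP of constant power $P$ such that*

$$
\lim_{E_{\rm tot}\to\infty}\frac{\kappa}{\kappa_A}=1 \tag{11}
$$

*uniformly for all electrons that start with $r\le R$ and $p\le\varepsilon_*/R$.* By Eq. (4), no pulse can do better, even for a single ideally placed electron.

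Equations (10) and (11) are asymptotic properties of Eq. (2), which ceases to apply once the electrons slip out of the focus or are no longer ultrarelativistic. We give no convergence rate for Eq. (11) and do not claim that present lasers can approach it. Equations (5), (8), and (9), in contrast, apply at finite pulse energy.

As an example we take the strongest case of Ref. [6]: $\lambda_0=1\ \mu$m, $\sigma_0=2.5\ \mu$m, $P=1$ TW, $E_{\rm tot}=200$ J, and $\gamma_0=1000$. Here $\kappa_{\rm FFP}=33$. Yet Eq. (5) limits an electron with angular momentum as small as $\hbar$ to $\kappa<5.4$. For $\varepsilon=0.1\ \mu$m, a value reported for laser wakefield accelerators [17], at least half of the bunch stays below $\kappa=2.9$. The bright channel with $b=3$ and the same energy and power gives $\kappa>8.2$ to at least 83% of the bunch. The table compares the pulses at this deceleration.

| Pulse | Fraction with $\kappa\ge8.2$ at 1 TW | Power for half of the bunch to reach $\kappa=8.2$ |
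|---|---|---|
| Stationary Gaussian focus | 0 | about 120 TW or more |
| Gaussian FFP [6] | below $10^{-14}$ | more than 19 TW |
| Bright-channel FFP, $b=3$ | at least 0.83 | 1 TW suffices |

These numbers are evaluations of the analytical bounds, not simulation results. Including slippage and a bunch duration of 10 fs changes the guarantee to $\kappa>7.9$ for at least 81% of the electrons.

In conclusion, the low-power advantage of the flying focus can be extended to bunches of finite emittance, provided that the pulse guides the electrons in a region of nonzero intensity. Two cross-polarized modes suffice for this. In the example they lower the required power by a factor of at least 19 relative to the Gaussian FFP, and within Eq. (2) this factor grows without bound with $\kappa$. The asymptotically optimal deceleration per unit pulse energy is 3/8 of the diffraction limit for fixed profiles and the full diffraction limit for modulated ones.

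---

# Supplemental Material

This supplement constructs the fields, derives the averaged equations of motion, and proves the results of the Letter in order. It ends with the corrections due to slippage and finite bunch length. We write $h=\gamma_0/\gamma=1+\kappa$. The letters $c$ and $C$ denote positive constants that may change from line to line.

## FLYING FOCUS FIELDS AND THE DIFFRACTION LIMIT

Let $a^\mu=eA^\mu/m$ with $a^0+a^z=0$, and write the transverse part as $\mathbf a={\rm Re}[\boldsymbol\alpha(\mathbf r,\eta)e^{-i\omega_0\phi}]$. Maxwell's equations hold exactly if [6,16]

$$
(4i\omega_0\partial_\eta+\nabla^2)\boldsymbol\alpha=0,\qquad 2\partial_\phi a^0=-\nabla\cdot\mathbf a, \tag{S1}
$$

where $\nabla$ is the transverse gradient. The profile at $\eta=0$ is arbitrary. Superposing frequencies also allows an arbitrary slow dependence on $\phi$ there. We have $w=|\boldsymbol\alpha|^2/2$, and the paraxial intensity $m^2\omega_0^2w/e^2$ gives Eq. (1).

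With $\Lambda=1+i\eta/\eta_0$ and $\eta_0=\omega_0\sigma_0^2$, the bright channel is the solution

$$
\boldsymbol\alpha=\frac{\sqrt{2w_0}}{\Lambda}\,e^{-r^2/(\sigma_0^2\Lambda)}\left[\hat{\mathbf x}+\hat{\mathbf y}\,\frac{\sqrt{2b}\,(x+iy)}{\sigma_0\Lambda}\right]. \tag{S2}
$$

For a finite aperture, write $\boldsymbol\alpha(\mathbf r,0)=\langle\tilde{\boldsymbol\alpha}(\mathbf k)e^{i\mathbf k\cdot\mathbf r}\rangle$, where the brackets average over the disk $k\le K$. Parseval's identity and the Cauchy-Schwarz inequality give

$$
w\le w_A\equiv\tfrac12\langle|\tilde{\boldsymbol\alpha}|^2\rangle=\frac{K^2}{4\pi}\int w\,d^2r=\frac{K^2P}{\omega_0^2P_e}. \tag{S3}
$$

Integrating over time gives Eq. (4). A clipped Gaussian has $w(0)/w_A=(2/u)\tanh(u/2)$, with $u=K^2\sigma_0^2/4$. This equals 0.71 when the clipped power fraction $e^{-2u}$ is 1%.

We will use three profiles of equal power. They correspond to $\tilde\alpha\propto1$, $k_x+ik_y$, and $1-k^2/K^2$. With $\rho=Kr$,

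$$
w_{\rm Airy}=w_A\frac{4J_1^2(\rho)}{\rho^2},\qquad
w_{\rm vor}=w_A\frac{8J_2^2(\rho)}{\rho^2},\qquad
w_{\rm core}=w_A\frac{48J_2^2(\rho)}{\rho^4}. \tag{S4}
$$

Up to $O(\rho^4)$ they equal $w_A(1-\rho^2/4)$, $w_A\rho^2/8$, and $\frac34w_A(1-\rho^2/6)$, respectively.

## CYCLE-AVERAGED EQUATIONS OF MOTION

With dots denoting proper-time derivatives, the Lorentz force follows from the Lagrangian $\frac12(\dot{\mathbf r}^2-\dot\phi\dot\eta)+\mathbf a\cdot\dot{\mathbf r}-a^0\dot\eta$. The slow variables $\mathbf p=\dot{\mathbf r}+\mathbf a$ and $\gamma=\dot\phi/2+a^0$ obey

$$
\dot p_i=\partial_i\mathbf a\cdot(\mathbf p-\mathbf a)-\dot\eta\,\partial_ia^0,\qquad
\dot\gamma=-\partial_\eta\mathbf a\cdot(\mathbf p-\mathbf a)+\dot\eta\,\partial_\eta a^0,
$$

and the mass shell is $\dot\phi\dot\eta=1+(\mathbf p-\mathbf a)^2$. For an ultrarelativistic counterpropagating electron, $\gamma$ is the Lorentz factor and the terms containing $a^0$ are negligible.

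In the RR force the field can be treated locally as a plane wave. Apart from a derivative term that averages to zero, the LL force per unit mass is then

$$
\tfrac23r_e\,\dot\phi\,|\partial_\phi\mathbf a|^2\,(n^\mu-\dot\phi\,u^\mu),\qquad n^\mu=(1,0,0,1),
$$

where $u^\mu$ is the four-velocity. The term along $n^\mu$ changes neither $\dot{\mathbf r}$ nor $\dot\phi$. Over one cycle, $\mathbf a^2$ averages to $w$, $|\partial_\phi\mathbf a|^2$ averages to $\omega_0^2w$, and terms odd in the field average to zero. Therefore $\dot{\mathbf r}=\mathbf p$ and

$$
\dot{\mathbf p}=-\tfrac12\nabla w-\Gamma\mathbf p,\qquad
\dot\gamma=\tfrac12\partial_\eta w-\Gamma\gamma,\qquad
\dot\eta=\frac{1+p^2+w}{2\gamma}. \tag{S5}
$$

This combines the standard ponderomotive force [10,18] with the plane-wave energy loss [2]. Setting $\eta=0$ and $t=\phi/2$ gives Eq. (2).

For amplitude $\xi$ and transverse scale $\sigma$, the small parameters of the averaging are $\max(\xi,1/\xi)/(\gamma\omega_0\sigma)$ and the relative energy loss per cycle. At any fixed $\kappa$, these parameters and the slippage $\eta/\eta_0$ all vanish as $\gamma_0\to\infty$ with $P$, $P_c$, and $\omega_0\sigma$ fixed. For the guiding pulses, ramps and switches are taken long compared with a laser cycle and short compared with the slow transverse motion.

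Two consequences of Eq. (2) will be useful:

$$
\frac{d(h^2)}{d\tau}=2\mu\gamma_0^2w,\qquad \frac{d^2\mathbf r}{dt^2}=-\frac{h^2}{2\gamma_0^2}\nabla w. \tag{S6}
$$

## EXPULSION FROM THE GAUSSIAN PULSE

Write $w=\xi_0^2g/2$, where $g$ is $e^{-2r^2/\sigma_0^2}$ times an envelope between 0 and 1. With $\Omega=\xi_0/\sigma_0$, the ponderomotive force is $\Omega^2g\,\mathbf r$. The quantities $D=\mathbf r\cdot\mathbf p$ and $L=|\mathbf r\times\mathbf p|=L_0/h$ obey

$$
\dot D=p^2+\Omega^2gr^2-\Gamma D,\qquad \dot L=-\Gamma L.
$$

The friction cancels in the ratio $Y=D/L$. Since $r^2p^2=D^2+L^2$ and $\sqrt g\ge g$,

$$
\dot Y=\frac{p^2+\Omega^2gr^2}{L}\ge2\Omega g\sqrt{1+Y^2}. \tag{S7}
$$

In particular, $D$ changes sign at most once, so $r$ has at most one decreasing and one increasing branch.

We split $\Omega\int g\,d\tau$ according to whether $|D|$ is smaller or larger than $D_1=\xi_0\sigma_0/2$. In the first part, $|Y|\le hD_1/L_0$, with $h$ taken at the final time. By Eq. (S7), this part contributes at most $\operatorname{arsinh}(hD_1/L_0)$. In the second part, $d\tau\le|d(r^2)|/(2D_1)$. Each branch then contributes at most $\Omega\sigma_0^2/(4D_1)=1/2$. Equation (S6) now gives

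$$
\frac{h^2-1}{2}\le\frac{\mu\gamma_0^2\xi_0\sigma_0}{2}\left[1+\operatorname{arsinh}\frac{hD_1}{L_0}\right],
$$

which is Eq. (5).

In a centered round Gaussian bunch, $xp_y-yp_x$ has characteristic function $(1+\varepsilon^2k^2)^{-1}$, however the bunch is focused. Thus $L_0$ is exponentially distributed with mean $\varepsilon$. The fraction of electrons reaching a given $\kappa$ is at most $1-e^{-L_*/\varepsilon}$, where

$$
L_*=\frac{(1+\kappa)\,\xi_0\sigma_0}{2\sinh\left[\sqrt{P_c/P}\,(\kappa+\kappa^2/2)-1\right]}, \tag{S8}
$$

provided that the argument of the sinh is positive.

## TRAPPING AND COOLING IN A CHANNEL

For the profile (7), the inequality $(1+bs)e^{-s}\le1+(b-1)s$ shows that the trapped set contains the ellipsoid

$$
p^2+\Omega_b^2r^2<(f_b-1)w_0,\qquad \Omega_b^2=2w_0(b-1)/\sigma_0^2.
$$

The same inequality at the rim shows that the ellipsoid lies inside it. A matched bunch has position variance $\varepsilon/\Omega_b$ and momentum variance $\varepsilon\Omega_b$ in each plane. Then $(p^2+\Omega_b^2r^2)/(\varepsilon\Omega_b)$ has a chi-squared distribution with four degrees of freedom, which gives Eq. (9).

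Next consider any smooth, time-independent $w(r)$ with $w'(r)/r>0$ on $0\le r\le R_1$. Electrons with $r<R_1$ and $W<w(R_1)$ are trapped. Define

$$
U=w-w(0),\qquad I=p^2+U,\qquad G=\Gamma\,\mathbf r\cdot\mathbf p.
$$

In the channel, $U$ and $rw'$ are comparable to $r^2$, with $rw'=2U+O(U^2)$. Also, $rw'/w$ is bounded and $|G|\le CI/h^2$. Using $d\ln h=\Gamma d\tau$, Eq. (2) gives

$$
\frac{dI}{d\ln h}=-2p^2,\qquad
\frac{dG}{d\ln h}=p^2+\frac{rw'}{w}p_r^2-\frac{rw'}{2}-3G, \tag{S9}
$$

where $p_r$ is the radial momentum.

For small $\beta>0$ and large $h$, the function $F=I+\beta G=I[1+O(h^{-2})]$ obeys $dF/d\ln h\le-cF$. Hence $I=O(h^{-c})$. Relative errors of order $I$ or $h^{-2}$ are therefore integrable in $\ln h$, and we can sharpen the rate by choosing $\beta$ again.

If $w(0)>0$, then $rw'/w=O(I)$. The choice $\beta=1$ gives $dF/d\ln h\le-F[1-O(I+h^{-2})]$, so $I\le C/h$. Let $\bar h=1+\mu\gamma_0w(0)t$ be the on-axis solution. Since $d(h-\bar h)/dt=\mu\gamma_0U$ and $h\ge\bar h$, we obtain for large $\bar h$

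$$
r^2+p^2\le\frac{C}{\bar h},\qquad |h-\bar h|\le C\ln\bar h, \tag{S10}
$$

uniformly over the trapped electrons.

If $w(0)=0$, as in the vortex, then $rw'/w=2+O(I)$. The choice $\beta=1/2$ gives $dF/d\ln h\le-\frac12F[1-O(I+h^{-2})]$. Thus $w\le I\le Ch^{-1/2}$, and $dh/dt=\mu\gamma_0w$ implies $h=O(t^{2/3})$.

## LIMIT FOR A FIXED PROFILE

*The brightest possible minimum.* Take any point as the origin. Let $\mathbf c_0,\mathbf c_x,\mathbf c_y,\mathbf c_2$ be the coefficients of $\tilde{\boldsymbol\alpha}$ along the orthonormal functions

$$
1,\qquad 2k_x/K,\qquad 2k_y/K,\qquad \sqrt3\,(2k^2/K^2-1).
$$

At the origin, $\boldsymbol\alpha=\mathbf c_0$, $\partial_j\boldsymbol\alpha=iK\mathbf c_j/2$, and $\nabla^2\boldsymbol\alpha=-\frac12K^2(\mathbf c_0+\mathbf c_2/\sqrt3)$. Therefore

$$
\nabla^2w=\frac{K^2}{4}\left[|\mathbf c_x|^2+|\mathbf c_y|^2-2|\mathbf c_0|^2-\frac{2}{\sqrt3}{\rm Re}\,\mathbf c_0^*\cdot\mathbf c_2\right].
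$$

The last term in the bracket is at most $|\mathbf c_2|^2+|\mathbf c_0|^2/3$. By Bessel's inequality, the four squared coefficients sum to at most $2w_A$. Since $|\mathbf c_0|^2=2w$, we have everywhere

$$
\nabla^2w\le\frac43K^2(w_*-w),\qquad w_*=\frac38w_A. \tag{S11}
$$

Every equilibrium above $w_*$ thus has an unstable direction.

Conversely, the cross-polarized combination $(w_{\rm core}+b\,w_{\rm vor})/(1+b)$ has the expansion

$$
w=\frac{3w_A}{4(1+b)}\left[1+\frac{b-1}{6}\rho^2+O(\rho^4)\right].
$$

It is a bright channel for every $b>1$, so the constant 3/8 cannot be lowered.

To prove Eq. (10), we must also exclude electrons that linger near unstable equilibria or keep returning to them. (A related one-dimensional problem with prescribed vanishing friction is treated in Ref. [19].) There is nothing to prove if $h$ stays bounded. Since $w\le W$ and $W$ decreases, it suffices to show that, for each $\delta>0$, the orbits with $h\to\infty$ and $W\ge w_*+2\delta$ form a null set. We use $q=h^2$ as the clock:

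$$
\frac{d\mathbf r}{dq}=\frac{\mathbf p}{2\mu\gamma_0^2w},\qquad
\frac{d\mathbf p}{dq}=-\frac{\nabla w}{4\mu\gamma_0^2w}-\frac{\mathbf p}{2q},\qquad
\frac{dW}{dq}=-\frac{p^2}{q}. \tag{S12}
$$

*Few states linger near an equilibrium.* The function $w$ is real analytic and vanishes at infinity. The set $\mathcal C$ of its critical points with $w\ge w_*+\delta$ is therefore compact. By Eq. (S11), the Hessian has a negative eigenvalue at each of them. In suitable local analytic coordinates, $w=-y_1^2+\psi(y_2)$. Either $\psi$ is constant or the critical point is isolated. Hence $\mathcal C$ consists of finitely many points and smooth closed ridges.

Let $\mathcal N$ be a small phase-space neighborhood of $\mathcal C\times\{\mathbf p=0\}$. A displacement $y$ along a Hessian eigendirection with eigenvalue $-2\lambda^2<0$ gives a growing combination $p_y+\lambda y$ and a decaying combination $p_y-\lambda y$. Collect the growing combinations in $Z_+$ and all other coordinates in $Z_-$. On a ridge, use the normal distance and the unwrapped arc length as positions.

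Any remaining degree of freedom is an oscillator or a free particle at linear order. Rescaling its position makes the growth rate of its norm arbitrarily small. For small $\mathcal N$ and large $q$, the difference of two orbits near the same component of $\mathcal C$ then obeys

$$
\frac{d|\delta Z_+|}{dq}\ge3c|\delta Z_+|-c|\delta Z_-|,\qquad
\frac{d|\delta Z_-|}{dq}\le\frac c2\left(|\delta Z_+|+|\delta Z_-|\right).
$$

The cone $|\delta Z_-|\le|\delta Z_+|$ is invariant, and inside it $|\delta Z_+|$ grows at a rate of at least $2c$. Two orbits that start with equal $Z_-$ and remain in $\mathcal N$ during $[q,q+l]$ must therefore start with $|\delta Z_+|\le Ce^{-2cl}$. By Fubini's theorem, the states that remain this long have volume at most $Ce^{-2cl}$.

*Almost every orbit leaves frequently.* By Eq. (S6) and $dh/dt=\mu\gamma_0w$, the flow in $(\mathbf r,d\mathbf r/dt,h)$ is divergence free. Its flux through the surfaces of constant $h$ is proportional to $q\,w\,d^2r\,d^2p$, and it is conserved along orbits.

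Take $q=n$ and $l=(3/2c)\ln n$. The initial states whose orbits remain in $\mathcal N$ throughout $[n,n+l]$ have $w$-weighted measure $O(n^{-2})$. This is summable, and $w>0$ almost everywhere. By the Borel-Cantelli lemma, almost every orbit is outside $\mathcal N$ at some point of each such interval, for all large integers $n$.

*Leaving dissipates too much.* Suppose that $W\ge w_*+2\delta$ along an orbit that is outside $\mathcal N$ at $q$. We claim that $\int_q^{q+1}p^2dq'\ge c_1$ for a fixed $c_1>0$.

Wherever $p^2\le\delta$, we have $w\ge w_*+\delta$, and the derivatives in Eq. (S12) are bounded. If the integral tended to zero along a sequence of intervals, $\mathbf p$ would therefore tend to zero uniformly on them. Integrating Eq. (S12) would then give $\nabla w\to0$. The starting states would approach $\mathcal C\times\{0\}$, a contradiction.

We can thus choose disjoint unit intervals at $q_j=O(j\ln j)$, on each of which $W$ falls by at least $c_1/(q_j+1)$. These losses have a divergent sum, contradicting $W\ge0$. This proves Eq. (10).

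## MODULATED PULSES

*Capture at any power.* Choose a smooth, real, compactly supported radial amplitude whose intensity $w_1$ carries the power $P$ and satisfies

$$
w_1(0)>0,\qquad w_1'(r)/r>0\ \text{ on }[0,2],\qquad w_1(2)-w_1(1)>\varepsilon_*^2,
$$

in some unit of length. This is possible at any power, because $w_1$ can be small except for a narrow peak near $r=2$.

The profile $R^{-2}w_1(r/R)$ has the same power and traps all electrons with $r\le R$ and $p\le\varepsilon_*/R$. Restricting its amplitude to $k\le K$ is equivalent to restricting the original amplitude to $k\le KR$. As $R\to\infty$, this change tends to zero in both $C^2$ and $L^2$. For large $R$, the strict inequalities therefore survive the restriction and a renormalization of the power. This channel is the first stage of the pulse, and Eq. (S10) holds in it.

*A stable periodic cell.* In this section $\tau$, $\bar h$, and $\bar w=w(0,\tau)$ refer to the on-axis electron. A schedule in $\tau$ then defines a pulse as a function of $t$. For any other electron, define

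$$
\mathbf v=\frac{d\mathbf r}{d\tau},\qquad \Delta=\frac{h}{\bar h}-1,\qquad \nu=\frac{\mu\gamma_0^2}{\bar h^2}.
$$

Equation (2) becomes

$$
\frac{d\mathbf v}{d\tau}=-\frac{(1+\Delta)^2}{2}\nabla w-\nu\bar w\,\mathbf v,\qquad
\frac{d\Delta}{d\tau}=\nu(w-\bar w)-\nu\bar w\Delta,\qquad
\frac{d\nu^{-1}}{d\tau}=2\bar w. \tag{S13}
$$

Fix an integer $N\ge1$ and let $\Omega_A=K\sqrt{w_A}/2$. One cell consists of $w_{\rm Airy}$ for a time $N/\Omega_A$, followed by $w_{\rm vor}$ for a time $\sqrt2\,\vartheta/\Omega_A$. At $\Delta=\nu=0$, the linear transfer matrix in either plane has half-trace

$$
\cosh N\cos\vartheta+\frac{1}{2\sqrt2}\sinh N\sin\vartheta.
$$

This passes from $\cosh N$ to $-\cosh N$ as $\vartheta$ goes from 0 to $\pi$. We choose $\vartheta$ so that it equals $\cos1$. The cell is then linearly stable, with a phase advance of one radian.

The Airy section occupies a fraction of at least $N/(N+\sqrt2\pi)$ of the cell in $\tau$. The same holds in $t$, because $dt=\gamma_0d\tau/\bar h$ and the Airy section comes first.

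*Nonlinear stability.* Let $J=\int\bar w\,d\tau$ over a cell. Label the cells by $n=1/(2J\nu)$, evaluated at their entrance. Then $n\propto\bar h^2$, and $n$ increases by one per cell. Write $Z=(\mathbf r,\mathbf v)$. The constants below may depend on $N$.

For small $Z$ and $\Delta$, the changes of $\Delta$ and $\nu$ within a cell are $O(\delta_n)$, where

$$
\delta_n=\frac{|\Delta_n|+|Z_n|^2}{n}+\frac1{n^2}.
$$

Freeze these two parameters and factor $\exp(-\frac\nu2\int\bar w\,d\tau)$ out of $Z$. Up to terms $O(\nu|Z|^3)$, the remaining motion has the Hamiltonian

$$
\tfrac12v^2+\tfrac12(1+\Delta)^2w+\tfrac12\nu\bar w\,\mathbf r\cdot\mathbf v.
$$

If $M_{\Delta,\nu}$ is its one-cell map, then

$$
Z_{n+1}=e^{-1/(4n)}M_{\Delta_n,\nu_n}(Z_n)+O(\delta_n|Z_n|). \tag{S14}
$$

The map $M_{\Delta,\nu}$ is smooth, odd, and symplectic. Its linear part rotates both planes by the same angle $\theta$, close to 1.

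We use the finite-order Birkhoff normal form [20]. A canonical change of variables, smooth in the parameters, removes to any finite order all terms in the generator that are not invariant under the linear map. Here $e^{ij\theta}\ne1$ for $1\le j\le6$. The surviving terms of degree four and six are therefore invariant under all common rotations of the two planes, so they conserve the sum $\mathcal J$ of the two actions. Thus $\mathcal J(Z;\Delta,\nu)$ is a positive quadratic form plus $O(|Z|^4)$, and $\mathcal J\circ M-\mathcal J=O(|Z|^8)$.

Equations (S13) and (S14) now give

$$
\begin{aligned}
\mathcal J_{n+1}&\le\mathcal J_n\left[1-\frac1{2n}+C(\mathcal J_n^3+\delta_n)\right],\\
|\Delta_{n+1}|&\le\sqrt{\frac{n}{n+1}}\,|\Delta_n|+\frac{C\mathcal J_n}{n}.
\end{aligned} \tag{S15}
$$

Suppose that

$$
\mathcal J_n\le n^{-2/5},\qquad |\Delta_n|\le n^{-1/5}. \tag{S16}
$$

Then $\mathcal J_n^3+\delta_n=O(n^{-6/5})$ and $\mathcal J_n/n\le n^{-7/5}$. Both exponents in Eq. (S16) are below 1/2, so Eq. (S15) reproduces these bounds at $n+1$ when $n$ is large. By induction they hold in all later cells.

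The relative errors in the first line of Eq. (S15) are then summable, which gives $\mathcal J_n=O(n^{-1/2})$. The second line gives $|\Delta_n|=O(n^{-1/2}\ln n)$. Since $n\propto\bar h^2$, these are again the estimates (S10).

*Joining the stages.* For any fixed $N$, the estimates (S10) imply Eq. (S16) once $\bar h$ is large enough. We can therefore switch from the capture channel to the cells with $N=1$, later to $N=2$, and so on, without losing an electron. By switching late enough, we also ensure $|\Delta|\le1/N$ throughout stage $N$.

The fraction of time spent in Airy sections tends to one, so $(\bar h-1)/\kappa_A\to1$. Since $h/\bar h\to1$ uniformly over the bunch, Eq. (11) follows.

## FINITE BUNCH LENGTH AND PARAMETERS

In the example, $t_{\rm int}=100$ ps, $\xi_0\sigma_0=6.82\ \mu$m, $\sqrt{P/P_c}=1.012$, and $\kappa_{\rm FFP}=33.1$. For $b=3$ we have $w_0=0.930$, $f_b=1.540$, and $X=3.26$. The matched bunch has an rms size of $0.36\ \mu$m and an rms divergence of 0.28 mrad.

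For $\kappa=8.2$, Eq. (S8) gives $L_*\approx2\times10^{-16}\ \mu$m at 1 TW. At 19 TW it gives $L_*\approx0.057\ \mu$m, still below $\varepsilon\ln2$. For a stationary Gaussian focus, integrating the on-axis intensity over all $z$ gives $\kappa\le(32\pi/3)\gamma_0r_e\omega_0P/P_e\approx0.068\,P[{\rm TW}]$. These values yield the table.

We finally restore the longitudinal motion in Eq. (S5). From Eq. (S2),

$$
w=w_0\zeta(1+b\zeta s)e^{-\zeta s},\qquad \zeta=(1+\eta^2/\eta_0^2)^{-1}.
$$

Inside the rim, $0\le\partial w/\partial\ln\zeta\le2w$. Equation (S5) then implies

$$
d\ln(W/\zeta)\le|d\ln\zeta|,\qquad |d\ln\gamma+\Gamma d\tau|\le2|d\ln\zeta|.
$$

Let $V$ bound both $|\ln\zeta|$ and its total variation along the orbit. Reaching the rim requires $W/\zeta\ge f_bw_0$. An electron that starts inside with $W/\zeta<e^{-V}f_bw_0$ therefore stays trapped, and

$$
e^{-2V}\left(1+\frac{e^{-V}\kappa_{\rm FFP}}{1+b}\right)\le1+\kappa\le e^{2V}\left(1+\frac{f_b\kappa_{\rm FFP}}{1+b}\right). \tag{S17}
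$$

Take $|\eta(0)|\le1.5\ \mu$m, with $\eta_0=39.3\ \mu$m. The coordinate $\eta$ only increases, and as long as $\eta\le4.3\ \mu$m we may use $V=0.0135$. The upper bound in Eq. (S17) then limits the slippage to

$$
\tfrac12(1+f_bw_0)\int\gamma^{-2}dt<2.7\ \mu{\rm m}.
$$

Thus $\eta$ never reaches $4.3\ \mu$m, and Eq. (S17) holds throughout the pulse. It gives $\kappa>7.9$. The slightly smaller acceptance has $X>3.12$ and contains at least 81% of the bunch.

In this example both averaging parameters are below $2\times10^{-3}$, and the quantum nonlinearity parameter is below $10^{-2}$. Space charge, pointing errors, and the discreteness of photon emission are not included in Eq. (S5).

---

## References

[1] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed. (1975).

[2] A. Di Piazza, Lett. Math. Phys. **83**, 305 (2008).

[3] J. M. Cole *et al.*, Phys. Rev. X **8**, 011020 (2018); K. Poder *et al.*, Phys. Rev. X **8**, 031004 (2018).

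[4] E. E. Los *et al.*, Nat. Commun. **17**, 1157 (2026).

[5] A. Sainte-Marie, O. Gobert, and F. Quéré, Optica **4**, 1298 (2017); D. H. Froula *et al.*, Nat. Photonics **12**, 262 (2018).

[6] M. Formanek, D. Ramsey, J. P. Palastro, and A. Di Piazza, Phys. Rev. A **105**, L020203 (2022), arXiv:2108.09651.

[7] M. S. Formanek, J. P. Palastro, D. Ramsey, and A. Di Piazza, Phys. Rev. A **112**, L051102 (2025).

[8] E. Gerstmayr *et al.*, arXiv:2607.15805.

[9] S. G. Rykovanov *et al.*, arXiv:2607.15788.

[10] M. Formanek, J. P. Palastro, M. Vranic, D. Ramsey, and A. Di Piazza, Phys. Rev. E **107**, 055213 (2023).

[11] M. R. U. Rahman *et al.*, arXiv:2612.27863.

[12] D. Ramsey, P. Franke, T. T. Simpson, D. H. Froula, and J. P. Palastro, Phys. Rev. E **102**, 043207 (2020).

[13] A. M. Beckley, T. G. Brown, and M. A. Alonso, Opt. Express **18**, 10777 (2010).

[14] V. Telnov, Phys. Rev. Lett. **78**, 4757 (1997); arXiv:hep-ex/0001028.

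[15] E. D. Courant and H. S. Snyder, Ann. Phys. (N.Y.) **3**, 1 (1958).

[16] A. Di Piazza, Phys. Rev. A **103**, 012215 (2021).

[17] G. R. Plateau *et al.*, Phys. Rev. Lett. **109**, 064802 (2012).

[18] B. Quesnel and P. Mora, Phys. Rev. E **58**, 3719 (1998).

[19] A. Cabot, H. Engler, and S. Gadat, Trans. Am. Math. Soc. **361**, 5983 (2009).

[20] K. R. Meyer, G. R. Hall, and D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed. (Springer, 2009).
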